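\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}{{\bf Pr}}
\newcommand{\E}{{\bf E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Rp}{R^{\oplus}}
\newcommand{\Ro}{R^{\to}}
\DeclareMathOperator{\lift}{lift}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Testing $k$-Linear over a Dictionary and\\ the Failure of Randomized XOR Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal lower bound for testing $k$-Linear comes from two-party communication complexity. We study whether communication gives the right answer, up to a polynomial, for every subclass of Linear. This is the randomized lifting problem for XOR functions: is the randomized parity decision tree complexity of $F$ polynomial in the randomized communication complexity of $F(x+y)$? Hatami, Hosseini and Lovett proved the deterministic version and left the randomized one open.

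We show that the answer is no. There is a total function $F$ on $n$ bits such that $F(x+y)$ has a one-way one-sided protocol with
$$O(\log\log n)$$
bits, while every adaptive two-sided parity decision tree for $F$ makes $\Omega(\log n)$ queries. The gap is the largest possible, up to the constant in the exponent.

The function $F$ asks whether its input is a sum of at most two vectors from a random dictionary of size $\Theta(n\log n)$. For sums of $k\le n^{1/5}$ vectors we get a subclass of Linear that needs $\Theta(k\log n)$ queries to test, although its communication game needs only $O(k\log k+k\log\log n)$ bits.
\end{abstract}

\section{Introduction}

The study of linear functions in property testing goes back to Blum, Luby and Rubinfeld~\cite{BLR}. Once linearity can be tested, it is natural to ask what it costs to test a given subclass of Linear. The best understood subclasses are $k$-Linear, the sums of exactly $k$ coordinates, and $k$-Linear$^*$, the sums of at most $k$ coordinates. For $k<\sqrt n$, Bshouty~\cite{Bshouty} tests both with $O(k\log k+1/\epsilon)$ queries. This matches the lower bound of Sa\u{g}lam~\cite{Saglam}, which is proved by the communication method of Blais, Brody and Matulef~\cite{BBM}.

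In this paper we show that the agreement between testing and communication can fail by an exponential amount. It fails for a close relative of $k$-Linear$^*$, in which the $n$ coordinates are replaced by a slightly longer list of linear functions.

\subsection{The Model}

Vectors are over $\F$ and logarithms are to base $2$. For $z\in\F^n$ let $\chi_z(u)=\langle z,u\rangle$. Linear is the class of all functions $\chi_z$.

An {\it $\epsilon$-tester} for a class $C$ has query access to $f:\F^n\to\F$. It must accept with probability at least $2/3$ if $f\in C$. It must reject with probability at least $2/3$ if $f$ is {\it $\epsilon$-far} from $C$, meaning that $\Pr_u[f(u)\ne g(u)]\ge\epsilon$ for all $g\in C$. For a {\it uniform-distribution} tester $u$ is uniform. For a {\it distribution-free} tester $u$ comes from an unknown distribution that the tester can sample. Samples count as queries.

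A {\it parity decision tree} for $F:\F^n\to\{0,1\}$ adaptively asks for parities $\langle z,u\rangle$ of its input $z$ and then outputs a bit. Let $\Rp(F)$ be the least depth of a randomized parity decision tree that computes $F$ with error at most $1/3$ on every input.

The {\it XOR function} of $F$ is $F^+(x,y)=F(x+y)$, where Alice holds $x$ and Bob holds $y$. Let $R(F^+)$ be its public-coin randomized communication complexity with error at most $1/3$. Let $\Ro(F^+)$ be the same measure for {\it one-way} protocols, in which Alice sends one message and Bob decides. Thus $R(F^+)\le \Ro(F^+)+1$. A tester, tree or protocol is {\it one-sided} if it never rejects a yes-instance.

A subclass $C$ of Linear corresponds to the function $F_C$ with $F_C(z)=1$ iff $\chi_z\in C$. A query to $\chi_z$ is a parity of $z$, and distinct linear functions disagree on half of the inputs. Two players can evaluate a parity of $x+y$ with two bits. Hence, for $\epsilon\le 1/2$, the number $Q$ of queries of any uniform-distribution $\epsilon$-tester for $C$ satisfies
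\begin{equation}\label{chain}
Q\ \ge\ \Rp(F_C)\ \ge\ \tfrac12 R(F_C^+).
\end{equation}

A {\it dictionary} is an $n\times N$ matrix $H$ over $\F$ with columns $h_1,\ldots,h_N$. Write $|e|$ for the Hamming weight of $e\in\F^N$, and define
$$k\mbox{-Linear}^*(H)=\{\chi_{He}\ :\ |e|\le k\}.$$
The corresponding function is denoted $F_{H,k}$. So $F_{H,k}(z)=1$ iff $z$ is a sum of at most $k$ columns of $H$. The identity matrix gives the class $k$-Linear$^*$.

\subsection{Prior Results}

The role of parity decision trees in~(\ref{chain}) was pointed out by Bhrushundi, Chakraborty and Kulkarni~\cite{BCK}; see also Tell~\cite{Tell}. The first inequality loses little, since a linearity test followed by self-correction turns a tree into a tester. The strength of the method therefore depends on the second inequality. For $k$-Linear$^*$ with $k<\sqrt n$ it is tight: both sides are $\Theta(k\log k)$~\cite{HSZZ,BGMW,Saglam,Bshouty}.

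For deterministic computation the second inequality can be reversed up to a polynomial. Yao~\cite{Yao} proved this for four players. Hatami, Hosseini and Lovett~\cite{HHL} then proved it for two: if $F$ is total and $F^+$ has a deterministic protocol with $c$ bits, then $F$ has a parity decision tree of depth $O(c^6)$, whatever the value of $n$. They asked whether their theorem extends to randomized protocols and randomized trees. This is known as the randomized lifting problem for XOR functions; see the survey~\cite{KLMY}. Sampling from the Fourier spectrum gives the exponential bound $\Rp(F)\le 2^{O(R(F^+))}$ (see~\cite{Grolmusz,MO} and Lemma~\ref{fourier}).

Kannan, Mossel, Sanyal and Yaroslavtsev~\cite{KMSY} raised the analogous question for one-way protocols and non-adaptive trees. Hosseini, Lovett and Yaroslavtsev~\cite{HLY} simulated one-way protocols by non-adaptive trees when there are at least $10n$ players.

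The closest earlier separation that we know of is due to Podolskii and Sluch~\cite{PS}. Using covering codes, they showed that the deterministic theorem of~\cite{HHL} does not extend to {\it partial} functions. Their result concerns deterministic trees, whereas ours concerns randomized trees and total functions. See the table in Figure~\ref{Table}.

\subsection{Our Results}

Our main result answers the question of~\cite{HHL} in the negative.

\begin{theorem}\label{main}
For all sufficiently large $n$ and every integer $2\le q\le \frac23\log n$ there is a total function $F:\F^n\to\{0,1\}$ with
$$\Ro(F^+)=O(\log q)\qquad\mbox{and}\qquad \Rp(F)>q.$$
In particular, there is a total function with $R(F^+)=\Theta(\log\log n)$ and $\Rp(F)=\Theta(\log n)$.
\end{theorem}

The protocol is one-way and one-sided, while the lower bound holds for adaptive two-sided trees. So the bound $2^{O(R(F^+))}$ cannot be improved to $2^{o(R(F^+))}$. Nor is there a bound of the form $R(F^+)^{O(1)}(\log n)^{1-\delta}$ for any fixed $\delta>0$.

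Theorem~\ref{main} comes from the case $k=2$ of the following.

\begin{theorem}\label{general}
Let $n$ be sufficiently large, let $2\le k\le n^{1/5}$ and $1\le q\le \frac k3\log n$ be integers, and let $N=200k^2qn$. With probability $1-2^{-\Omega(n)}$, a uniformly random $n\times N$ dictionary $H$ has both of the following properties.
\begin{enumerate}
\item $F_{H,k}^+$ has a one-way one-sided protocol with $O(k\log(kq))$ bits.
\item $\Rp(F_{H,k})>q$.
\end{enumerate}
\end{theorem}

For property testing we obtain

\begin{theorem}\label{testing}
Let $n$ be sufficiently large, $2\le k\le n^{1/5}$ and $0<\epsilon\le1/2$. There is a dictionary $H$ with $O(k^3n\log n)$ columns such that the class $C=k$-Linear$^*(H)$ has the following properties.
\begin{enumerate}
\item Every adaptive uniform-distribution two-sided $\epsilon$-tester for $C$ makes $\Omega(k\log n)$ queries.
\item $C$ has a non-adaptive distribution-free one-sided $\epsilon$-tester with $O(k\log n+1/\epsilon)$ queries.
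\item Two players who hold arbitrary Boolean functions $f_A$ and $f_B$ can $\epsilon$-test $f_A+f_B$ for membership in $C$, under the uniform distribution, with one message of length
$$O\left(k\log k+k\log\log n+\frac1\epsilon\right).$$
\end{enumerate}
\end{theorem}

Thus a mildly redundant dictionary makes testing as hard as learning. By item~3, for $k=n^{o(1)}$ and constant $\epsilon$, this cannot be proved by any two-party reduction in which the tested function is the sum of the players' functions.

Our results have two limits. The dictionary is random, and we do not give an explicit one. Also, the exponential gap occurs when $\Rp(F)=O(\log n)$. We do not settle whether $\Rp(F)\le (R(F^+)\log n)^{O(1)}$ for every $F$. We show that the dependence on $n$ in such a bound cannot be removed.

\begin{figure}[h!]
\begin{center}
\begin{tabular}{|l|l|l|c|c|c|}
\hline
Bound & Model & Function & Players & Depth of tree & Reference\\
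\hline\hline
Upper & Deterministic & Total & $4$ & $O(c^5)$ & \cite{Yao}\\
\hline
Upper & Deterministic & Total & $2$ & $O(c^6)$ & \cite{HHL}\\
\hline
Lower & Deterministic & Partial & $2$ & exponential & \cite{PS}\\
\hline\hline
Upper & Randomized, one-way & Total & $\ge 10n$ & $O(c)$ & \cite{HLY}\\
\hline
Upper & Randomized & Total & $2$ & $2^{O(c)}$ & \cite{Grolmusz,MO}\\
\hline
Lower & Randomized, even one-way & Total & $2$ & $2^{\Omega(c)}$ & Theorem~\ref{main}\\
\hline
\end{tabular}
\end{center}
\caption{The depth of a parity decision tree needed for a function whose XOR function has a protocol of cost $c$. In~\cite{HLY}, $c$ is the length of each message.}
\label{Table}
\end{figure}

\section{Overview of the Protocol and Lower Bound}

We describe the case $k=2$. The dictionary has $N=\lambda n$ random columns, and the main example has $\lambda=\Theta(\log n)$. The protocol uses $O(\log\lambda)$ bits, while a tree needs $\Omega(\min\{\lambda,\log n\})$ queries.

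\subsection{The Protocol}

Suppose $x+y=He$ with $|e|\le2$. If the players had vectors $a,b\in\F^N$ with $a+b=e$, they could finish with a constant-cost test for Hamming distance. But $H$ has a large kernel, and preimages of $x$ and $y$ chosen separately will usually not be close to each other. The players need a cheap way to choose preimages consistently.

The kernel of $H$ is a code of large distance. So $H$ is injective on a Hamming ball of radius $\rho\approx n/(2\lambda)$, and also on the ball of radius $\rho+2$. Let $A$ and $A^+$ be the images of these two balls. Alice scans a public list of random centers until she finds a center $s$ with $x+s\in A$. Then $y+s\in A^+$, and the preimages of $x+s$ and $y+s$ inside the balls differ by exactly $e$.

Naming $s$ could take $\Omega(n)$ bits, but Bob nearly knows it already. He only has to consider the centers $s$ with $y+s\in A^+$, and there are about $|A^+|/|A|$ of these. A Hamming ball of radius $\rho$ grows by a factor of only about $N/\rho$ when its radius grows by one. So Bob has $\lambda^{O(1)}$ candidates, and $O(\log\lambda)$ bits single out the right one. The players never find out which two columns make up $x+y$. That would cost $\Omega(\log n)$ bits.

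The ingredients are classical. Choosing a public random center and sending only a hash of its index is the binning method of Wyner and Ziv~\cite{WZ}, in a one-shot form like that of Braverman and Rao~\cite{BR}. Slowly growing balls underlie the sparse partitions of Awerbuch and Peleg~\cite{AP}. Quotients of the cube by codes were used by Khot and Naor~\cite{KN} as metrics that embed badly in $L_1$. As far as we know, their use to separate protocols from parity decision trees is new.

\subsection{The Lower Bound}

Consider first a non-adaptive tree, that is, a linear map $L$ onto $\F^q$. For a fixed $L$ the vectors $Lh_i$ are independent and uniform. If $N\gg 2^q$, their empirical distribution is close to uniform, except with probability $2^{-\Omega(N)}$. There are only $2^{qn}$ maps. So for $\lambda\gg q$ no linear map can tell a random column from a uniform vector.

This does not yet handle adaptive trees. Each map may miss a small fraction of its values, and different leaves of an adaptive tree use different maps. A tree might therefore steer most inputs into leaves that contain no column.

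Taking the sum of two columns removes this possibility. If two independent vectors are each close to uniform, then their sum takes {\it every} value with at least a constant fraction of the uniform probability. So every leaf of a shallow tree receives its share of yes-instances, and the tree cannot safely reject. This last step is a corruption argument.

\section{The Protocol for $k$-Linear$^*(H)$}

In this section we give a protocol for every dictionary whose kernel has large distance.

\subsection{Notations}

Let $[N]=\{1,\ldots,N\}$ and $B_j=\{e\in\F^N:|e|\le j\}$. Throughout this section $k\ge1$ and $d$ are integers with $4k\le d\le N$, and $H$ satisfies
\begin{equation}\label{distance}
He\ne0\quad\mbox{for every $e$ with } 1\le |e|\le d.
\end{equation}
Define
$$\rho=\lfloor d/2\rfloor-k,\qquad A=\{He:e\in B_\rho\},\qquad A^+=\{He:e\in B_{\rho+k}\},\qquad K=\left(1+\frac{4N}{d}\right)^k.$$
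Two vectors of $B_{\rho+k}$ differ in at most $2(\rho+k)\le d$ coordinates. So by~(\ref{distance}), $H$ is injective on $B_{\rho+k}$. For $v\in A^+$ let $\lift(v)$ be the unique $e\in B_{\rho+k}$ with $He=v$.

\subsection{The Protocol}

The protocol uses the following sketch for Hamming weight. Sketches of this length are known~\cite{HSZZ,BGMW}, and a one-sided one follows from the tester of~\cite{Bshouty}. We include a short proof.

\begin{lemma}\label{sketch}
There is a distribution on pairs $(S,\Gamma)$, where $S:\F^N\to\F^\ell$ is linear, $\Gamma\subseteq\F^\ell$ and $\ell=O(k\log(2k))$, such that
\begin{enumerate}
\item if $|e|\le k$ then $Se\in\Gamma$ with probability $1$;
\item if $|e|>k$ then $Se\in\Gamma$ with probability at most $1/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=20k(k+1)$, $w=\lceil\log(40(k+1))\rceil$ and $\ell=\lceil k\log(r2^w)\rceil+5$. Independently for each $i\in[N]$, choose a uniform bucket $\beta(i)\in[r]$ and a uniform vector $v_i\in\F^w$. Let $\phi(e)\in(\F^w)^r$ have $t$-th entry $\sum_{i:\beta(i)=t}e_iv_i$. Let $E$ be the set of elements of $(\F^w)^r$ with at most $k$ nonzero entries, so that $|E|\le(r2^w)^k$. Choose a uniform linear map $P:(\F^w)^r\to\F^\ell$, and put $S=P\circ\phi$ and $\Gamma=P(E)$.

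If $|e|\le k$ then $\phi(e)\in E$, which gives item 1. If $|e|>k$, fix $k+1$ coordinates in the support of $e$. They fall into distinct buckets, except with probability at most $\binom{k+1}{2}/r=1/40$. Given the buckets, each corresponding entry of $\phi(e)$ is uniform. So all these entries are nonzero, except with probability at most $(k+1)2^{-w}\le1/40$. Finally, if $\phi(e)\notin E$ then $P\phi(e)\in P(E)$ with probability at most $|E|2^{-\ell}\le1/32$. The three probabilities sum to less than $1/10$.
\end{proof}

The protocol {\bf Lift-and-Test} is given in Figure~\ref{Protocol}.

\begin{figure}[h!]
\begin{center}
\fbox{\fbox{\begin{minipage}{35em}
{\bf Lift-and-Test}\\
{\bf Input}: Alice holds $x\in\F^n$ and Bob holds $y\in\F^n$.\\
{\bf Output}: ``Accept'' or ``Reject''.

\medskip
{\bf Public coins} (all independent), with $T=\lceil 3\cdot2^n/|A|\rceil$ and $M=\lceil 40K\rceil$:\\
\hspace*{1.5em}uniform centers $s_1,\ldots,s_T\in\F^n$;\\
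\hspace*{1.5em}uniform tags $\tau_1,\ldots,\tau_T\in[M]$;\\
\hspace*{1.5em}a pair $(S,\Gamma)$ from Lemma~\ref{sketch}.

\medskip
{\bf Stage 1. Alice}\\
1.\quad Let $j$ be the least index with $x+s_j\in A$.\\
2.\quad If there is no such index, send ``fail''.\\
3.\quad Otherwise let $a=\lift(x+s_j)$, and send $\tau_j$ and $Sa$.

\medskip
{\bf Stage 2. Bob}\\
4.\quad If the message is ``fail'', accept.\\
5.\quad Let $J=\{i\in[T]:\ y+s_i\in A^+ \mbox{ and } \tau_i=\tau_j\}$.\\
6.\quad Accept if $Sa+S\lift(y+s_i)\in\Gamma$ for some $i\in J$. Otherwise reject.
\end{minipage}}}
\end{center}
\caption{A one-way one-sided protocol for $F_{H,k}^+$.}
\label{Protocol}
\end{figure}

\subsection{Correctness of the Protocol}

We first bound the growth of the ball.

\begin{lemma}\label{growth}
$|A^+|\le K|A|$.
\end{lemma}

\begin{proof}
We have $\rho+1>d/2-k\ge d/4$. So for every $j\ge\rho$,
$$|B_{j+1}|=|B_j|+\binom N{j+1}\le |B_j|+\frac{N}{j+1}\binom Nj\le\left(1+\frac{4N}d\right)|B_j|.$$
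Apply this $k$ times. By injectivity, $|A|=|B_\rho|$ and $|A^+|=|B_{\rho+k}|$.
\end{proof}

\begin{theorem}\label{protocol}
If $4k\le d\le N$ and $H$ satisfies~(\ref{distance}), then {\bf Lift-and-Test} is a one-way one-sided protocol for $F_{H,k}^+$ with error at most $1/4$. Its message has
$$O\left(k\log\frac{2kN}{d}\right)$$
bits.
\end{theorem}

\begin{proof}
The message consists of a flag, a tag and a sketch. Its length is $1+\lceil\log M\rceil+\ell$, which is within the stated bound.

\medskip\noindent
{\bf Completeness}: Suppose $x+y=He$ with $|e|\le k$. If Alice fails then Bob accepts. Otherwise $Ha=x+s_j$ and $|a|\le\rho$. Hence
$$y+s_j=H(a+e)\qquad\mbox{and}\qquad |a+e|\le\rho+k.$$
So $j\in J$ and $\lift(y+s_j)=a+e$. For $i=j$ Bob computes $Sa+S(a+e)=Se$, which lies in $\Gamma$ by Lemma~\ref{sketch}. He therefore accepts with probability $1$.

\medskip\noindent
{\bf Soundness}: Suppose $F_{H,k}(x+y)=0$. Bob can accept in only three cases.
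\begin{description}
\item[Case 1]: Alice fails.
\item[Case 2]: Alice does not fail, and $J$ contains an index other than $j$.
\item[Case 3]: Alice does not fail, $j\in J$, and the test in step 6 succeeds for $i=j$.
\end{description}

Case 1 has probability $(1-|A|2^{-n})^T\le e^{-3}<1/20$.

For Case 2, let $X$ be the number of indices $i\in[T]$ with $y+s_i\in A^+$. Since $T\le4\cdot2^n/|A|$, Lemma~\ref{growth} gives
$$\E[X]=T|A^+|2^{-n}\le4K.$$
Both $j$ and $X$ are determined by the centers. Given the centers, each $i\ne j$ has $\tau_i=\tau_j$ with probability $1/M$. So Case 2 has probability at most $\E[X]/M\le1/10$.

For Case 3, let $b=\lift(y+s_j)$. Then $H(a+b)=x+y$, and so $|a+b|>k$. The vector $a+b$ is determined by the centers, which are independent of $(S,\Gamma)$. By Lemma~\ref{sketch}, Case 3 has probability at most $1/10$.

The total is at most $1/20+1/10+1/10=1/4$.
\end{proof}

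\section{Lower Bound}\label{lower}

In this section we prove Theorem~\ref{general}. Let $n,k,q$ be as in that theorem, and put
$$m=200kqn,\qquad N=km,\qquad \lambda=N/n=200k^2q.$$
For large $n$ we have $q\le n$ and $N\le n^2$.

Split $[N]$ into $k$ blocks of size $m$. Given $H$, choose one index uniformly from each block, independently. Let $Z_1$ be the sum of the columns chosen in the first $\lfloor k/2\rfloor$ blocks, and let $Z_2$ be the sum of the remaining chosen columns. For a fixed $H$ the vectors $Z_1$ and $Z_2$ are independent, and $Z=Z_1+Z_2$ always satisfies $F_{H,k}(Z)=1$. We show that shallow trees cannot separate $Z$ from a uniform vector.

\subsection{Lower Bound for Non-Adaptive Trees}

For a surjective linear map $L:\F^n\to\F^q$ and $\sigma\in\{1,2\}$, let
$$\Delta_\sigma(L)=\frac12\sum_{v\in\F^q}\left|\Pr[LZ_\sigma=v]-2^{-q}\right|.$$
This is the total variation distance of $LZ_\sigma$ from uniform. It is a function of $H$. Call $H$ {\it smooth} if $\Delta_\sigma(L)\le1/10$ for both values of $\sigma$ and every surjective $L$.

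We use McDiarmid's inequality~\cite{McDiarmid}. Let $\Phi$ be a function of $r$ independent random variables such that changing one variable changes $\Phi$ by at most $\delta$. Then
$$\Pr[\Phi\ge\E\Phi+\eta]\le\exp\left(-\frac{2\eta^2}{r\delta^2}\right).$$

\begin{lemma}\label{smooth}
A uniformly random $H$ is smooth with probability at least $1-2(2/e)^n$.
\end{lemma}

\begin{proof}
Fix $L$ and $\sigma$. Let $t$ be the number of blocks used by $Z_\sigma$. Since $k\ge2$, we have $k/3\le t\le k$. The vectors $Lh_1,\ldots,Lh_N$ are independent and uniform in $\F^q$.

We first bound the mean of $\Delta_\sigma(L)$, as in the leftover hash lemma. For $v\in\F^q$ let $p(v)=\Pr[LZ_\sigma=v]$. This is the average, over the $m^t$ choices $(i_1,\ldots,i_t)$, of the indicator of the event
$$Lh_{i_1}+\cdots+Lh_{i_t}=v.$$
Over the choice of $H$, each of these sums is uniform. For two different choices, some column appears in one sum and not in the other, so the two sums are independent. Hence $p(v)$ has mean $2^{-q}$ and variance at most $2^{-q}m^{-t}$. It follows that
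$$\E_H[\Delta_\sigma(L)]\le\frac12\,2^q\sqrt{2^{-q}m^{-t}}=\frac12\sqrt{\frac{2^q}{m^t}}\le\frac1{20}.$$
The last step uses $m^t\ge100\,n^t\ge100\,n^{k/3}\ge100\cdot2^q$.

Next, $\Delta_\sigma(L)$ depends on $tm$ columns. Each of them is chosen with probability $1/m$. So replacing one column moves the distribution of $LZ_\sigma$ by at most $1/m$ in total variation, and changes $\Delta_\sigma(L)$ by at most $1/m$. McDiarmid's inequality with $\eta=1/20$ gives
$$\Pr_H\left[\Delta_\sigma(L)>\frac1{10}\right]\le\exp\left(-\frac{m}{200t}\right)\le e^{-qn}.$$
There are at most $2^{qn}$ maps $L$ and two values of $\sigma$. By the union bound, $H$ fails to be smooth with probability at most $2(2/e)^{qn}\le2(2/e)^n$.
\end{proof}

\subsection{Lower Bound for Adaptive Trees}

We now pass from closeness on average to a lower bound on every affine subspace. Let $U$ be uniform in $\F^n$.

\begin{lemma}\label{pointwise}
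If $H$ is smooth, then every affine subspace $V\subseteq\F^n$ of codimension at most $q$ satisfies
$$\Pr[Z\in V]\ge\frac45\,\Pr[U\in V].$$
\end{lemma}

\begin{proof}
An affine subspace of codimension at most $q$ is a disjoint union of affine subspaces of codimension exactly $q$. So we may assume that $V=\{z:Lz=b\}$, where $L:\F^n\to\F^q$ is surjective. Define
$$g_\sigma(v)=\min\left\{1,\ 2^q\Pr[LZ_\sigma=v]\right\}.$$
For uniform $v\in\F^q$ we have $\E_v[g_\sigma(v)]=1-\Delta_\sigma(L)\ge9/10$. The vectors $Z_1$ and $Z_2$ are independent, and $\alpha\beta\ge\alpha+\beta-1$ for $\alpha,\beta\in[0,1]$. Therefore
\begin{eqnarray*}
2^q\,\Pr[LZ=b]&=&\E_v\Big[2^q\Pr[LZ_1=v]\cdot2^q\Pr[LZ_2=v+b]\Big]\\
&\ge&\E_v\big[g_1(v)\,g_2(v+b)\big]\\
&\ge&\E_v\big[g_1(v)+g_2(v+b)-1\big]\ \ge\ \frac45.
\end{eqnarray*}
Since $\Pr[U\in V]=2^{-q}$, this proves the lemma.
\end{proof}

\begin{lemma}\label{adaptive}
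If $H$ is smooth and $|B_k|\le2^n/10$, then $\Rp(F_{H,k})>q$.
\end{lemma}

\begin{proof}
Suppose that a randomized tree of depth at most $q$ computes $F_{H,k}$. Fix its coins. The inputs that reach a given leaf form an affine subspace of codimension at most $q$, or the empty set. Sum Lemma~\ref{pointwise} over the rejecting leaves and average over the coins. This gives
$$\Pr[\mbox{the tree rejects }Z]\ge\frac45\,\Pr[\mbox{the tree rejects }U].$$
The left side is at most $1/3$, because $F_{H,k}(Z)=1$. On the other hand, $F_{H,k}(U)=0$ with probability at least $1-|B_k|2^{-n}\ge9/10$. So the right side is at least $\frac45\cdot\frac9{10}\cdot\frac23=\frac{12}{25}>\frac13$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

It remains to check that a random dictionary also meets the hypothesis of the protocol. This is the Gilbert--Varshamov argument. Let $d=\lfloor n/\lambda\rfloor$.

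\begin{lemma}\label{GV}
For large $n$ we have $4k\le d\le N$, $N/d\le2\lambda^2$ and $|B_d|\le2^{n/2}$. A uniformly random $H$ satisfies~(\ref{distance}) with probability at least $1-2^{-n/2}$.
\end{lemma}

\begin{proof}
For large $n$,
$$4k\lambda=800k^3q\le 800k^4\log n\le800n^{4/5}\log n\le n.$$
So $d\ge4k$, and clearly $d\le N$. Also $d\ge n/(2\lambda)$, which gives $N/d\le2\lambda^2$. Since $\lambda\ge800$, we have $\log(2e\lambda^2)\le\lambda/2$. Hence
$$|B_d|\le\left(\frac{eN}{d}\right)^d\le(2e\lambda^2)^{n/\lambda}\le2^{n/2}.$$
Each nonzero vector of $B_d$ lies in the kernel of $H$ with probability $2^{-n}$, and the union bound finishes the proof.
\end{proof}

By Lemmas~\ref{smooth} and~\ref{GV}, with probability $1-2^{-\Omega(n)}$ the dictionary is smooth and satisfies~(\ref{distance}). Theorem~\ref{protocol} then gives a one-way one-sided protocol with $O(k\log(4k\lambda^2))=O(k\log(kq))$ bits. Also $|B_k|\le|B_d|\le2^{n/2}\le2^n/10$, so Lemma~\ref{adaptive} gives $\Rp(F_{H,k})>q$. This proves Theorem~\ref{general}.\qed

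\section{Tightness and the Testers}

In this section we derive Theorems~\ref{main} and~\ref{testing}.

\subsection{Tightness of the Gap}

The following bound is known~\cite{Grolmusz,MO}. We prove it so that the paper is self-contained.

\begin{lemma}\label{fourier}
Every $F$ satisfies $\Rp(F)\le108\cdot4^{R(F^+)}$.
\end{lemma}

\begin{proof}
Take a protocol with $c=R(F^+)$ bits. Let $p(z)$ be the probability that it accepts $(x,x+z)$ for a uniform $x$. Then $p(z)\ge2/3$ if $F(z)=1$, and $p(z)\le1/3$ otherwise.

For fixed coins, the accepted inputs form a disjoint union of at most $2^c$ rectangles $X\times Y$. One rectangle contributes
$$\Pr_x[x\in X,\ x+z\in Y]=\sum_{u}\widehat{1_X}(u)\,\widehat{1_Y}(u)\,(-1)^{\langle z,u\rangle}.$$
By Cauchy--Schwarz and Parseval, the absolute values of these coefficients sum to at most $1$. Hence $\Lambda:=\sum_u|\hat p(u)|\le2^c$.

If $\Lambda=0$ then $F$ is identically zero. Otherwise draw $u$ with probability $|\hat p(u)|/\Lambda$. The value $\Lambda\sgn(\hat p(u))(-1)^{\langle z,u\rangle}$ costs one parity query, and has mean $p(z)$ and variance at most $4^c$. By Chebyshev's inequality, the average of $108\cdot4^c$ such values differs from $p(z)$ by less than $1/6$ with probability at least $2/3$. The tree compares this average with $1/2$.
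\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first statement is Theorem~\ref{general} with $k=2$.

For the second, take $q=\lfloor\frac23\log n\rfloor$. Then $R(F^+)=O(\log\log n)$ and $\Rp(F)=\Omega(\log n)$. Lemma~\ref{fourier} gives $R(F^+)=\Omega(\log\log n)$. Finally, $F$ has at most $(N+1)^2$ yes-instances. A tree can ask $\lceil2\log(N+1)\rceil+2=O(\log n)$ uniformly random parities and accept iff some yes-instance agrees with all the answers. Its error is at most $1/4$.
\end{proof}

\subsection{The Testers}

\begin{proof}[Proof of Theorem~\ref{testing}]
Let $q=\lfloor\frac k3\log n\rfloor$, and let $H$ be a dictionary given by Theorem~\ref{general}. It has $N=O(k^3n\log n)$ columns, and $N\le n^2$.

Item 1 follows from $\Rp(F_{H,k})>q$ and~(\ref{chain}).

For item 2 we test by learning, as in~\cite{GGR}. Let $Y=\{He:|e|\le k\}$, so that $|Y|\le(N+1)^k$. A uniformly random linear map with $\lceil2\log|Y|\rceil=O(k\log n)$ rows is injective on $Y$ with positive probability. Fix such a map. The tester queries $f$ on its rows and draws $\lceil2/\epsilon\rceil$ labeled samples from the unknown distribution.

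At most one $z\in Y$ agrees with the answers on the rows. The tester accepts iff such a $z$ exists and $\chi_z$ agrees with $f$ on the samples. Every $f\in C$ is accepted. Now let $f$ be $\epsilon$-far from $C$. The vector $z$, if it exists, does not depend on the samples, and $f$ is $\epsilon$-far from $\chi_z$. So $f$ is accepted with probability at most $(1-\epsilon)^{2/\epsilon}<1/3$.

For item 3, let $f=f_A+f_B$, and let $u^{(1)},\ldots,u^{(n)}$ be the standard basis of $\F^n$. The players set $x_i=f_A(u^{(i)})$ and $y_i=f_B(u^{(i)})$. Let $z=x+y$. They run {\bf Lift-and-Test} on $(x,y)$, which takes $O(k\log(kq))=O(k\log k+k\log\log n)$ bits. In addition, for each of $\lceil2/\epsilon\rceil$ public uniform points $u$, Alice sends $f_A(u)+\langle x,u\rangle$. Bob compares this bit with $f_B(u)+\langle y,u\rangle$. The two bits agree iff $f(u)=\chi_z(u)$. Bob accepts iff {\bf Lift-and-Test} accepts and all the comparisons agree.

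If $f\in C$ then $f=\chi_z$ and $F_{H,k}(z)=1$, so Bob accepts. Suppose $f$ is $\epsilon$-far from $C$. If $F_{H,k}(z)=0$, then {\bf Lift-and-Test} rejects with probability at least $3/4$. Otherwise $\chi_z\in C$, so $f$ is $\epsilon$-far from $\chi_z$, and some comparison fails with probability at least $1-e^{-2}>2/3$.
\end{proof}

\end{document}
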